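\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,geometry,hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lma}{Lemma}[section]
\newtheorem{rmk}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\Pb}{\mathbb P}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\cN}{\mathcal N}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cR}{\mathcal R}
\newcommand{\area}{\operatorname{area}}
\newcommand{\step}[2]{\par\medskip\noindent\underline{\textbf{Step #1:} #2.}\par\smallskip\noindent}

\title{On the zeros of non-Gaussian random harmonic polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the zeros of the random harmonic polynomial $\sum_{j\le n}a_jz^j+\overline{\sum_{j\le m}b_jz^j}$, where $n-m$ is fixed and the coefficients are i.i.d., centered, and have a finite moment of some order larger than two. Their law may be real or complex, and may be discrete. We prove that the number of isolated zeros is $\frac12n\log n+O(n)$ in every $L^p$, which settles a universality conjecture of Lundberg and Thomack. We also show that the term of order $n$ has a limit law, given by the renormalized angular variation of a random lemniscate. In particular, most harmonic polynomials of degrees $(n,n-1)$ with coefficients $\pm1$ have $\frac12n\log n+O(n)$ zeros. The main step is a local moment bound for the number of zeros. It comes from exchanging $a_j$ and $b_j$ at random, which fixes one of the two real equations and randomizes the other.
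\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction and statement of the results}

A harmonic polynomial is a function of the form $A(z)+\overline{B(z)}$, where $A$ and $B$ are complex polynomials. Its number of zeros is not determined by the degrees. Answering a question of Sheil-Small, Wilmshurst \cite{Wi} showed that there are at most $n^2$ zeros when $\deg A=n>\deg B$, and that this bound is attained. We are concerned here with the typical number of zeros, and with its dependence on the law of the coefficients.

\subsection{Universality for zeros of harmonic polynomials}

The probabilistic study was started by Li and Wei \cite{LW}, who derived a Kac--Rice formula for independent complex Gaussian coefficients and applied it to the Kostlan ensemble. Other variance profiles are treated in \cite{LL,TT}, and numerical experiments can be found in \cite{HLLM}. For i.i.d.\ Gaussian coefficients, the mean number of zeros is asymptotic to $n=\deg A$ when $\deg B$ is fixed \cite{Th}, and is of order $n$ when $\deg B=\alpha n$ with $\alpha<1$ \cite{LuW}. For equal degrees, Lundberg and Thomack \cite{LT} proved that it is asymptotic to $\frac12n\log n$. They conjectured that the same holds for all i.i.d.\ coefficients with mean zero, positive variance and finite moments \cite[Conjecture 1.8]{LT}. To our knowledge, this was not known for any discrete law.

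\medskip
For holomorphic random polynomials, universality is well understood, see \cite{TV,DNV,NV}. The proofs rest on Jensen's formula, which does not count the zeros of a non-holomorphic map. Universality has been obtained for non-analytic signals of one real variable in \cite{AP,APP}, and for the macroscopic distribution of the complex solutions of Bernoulli systems in \cite{BC}. Our problem is to count the real solutions of two dependent equations in two variables. B\'ezout's theorem allows $n^2$ solutions, and we need to locate about $n\log n$ of them, on all scales between $1/n$ and $1$.

\subsection{The model and the main results}

Let $\xi$ be a complex random variable, possibly real valued, such that
\[
\E\xi=0,\qquad \E|\xi|^2=1,\qquad \E|\xi|^{2+\varepsilon}<\infty\quad\text{for some }\varepsilon>0 .
\]
Fix an integer $k\ge0$, set $m=n-k$, and let $a_j,b_j$ be independent copies of $\xi$. We consider
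\[
H_n(z):=A_n(z)+\overline{B_m(z)},\qquad A_n(z):=\sum_{j=0}^na_jz^j,\qquad B_m(z):=\sum_{j=0}^mb_jz^j .
\]
We write $\cN_n(S)$ for the number of isolated zeros of $H_n$ in $S\subset\C$, and $\cN_n:=\cN_n(\C)$.

\begin{rmk}
One has to count isolated zeros. If $k=0$ and $\xi$ has a non-zero atom, then with positive probability $A_n=B_m$, and $H_n$ vanishes along curves. If the leading coefficients of $z^n$ and $\bar z^n$ have different moduli, all zeros are isolated \cite{Wi}.
\end{rmk}

Our first result contains the conjecture of Lundberg and Thomack. It also gives concentration, and shows that the zeros are equidistributed in angle and in the logarithm of their distance to the unit circle.

\begin{thm}\label{thm.main}
For every $p\ge1$ there is a constant $C$, depending only on $p$, $k$ and the law of $\xi$, such that for all $n\ge k+2$
\[
\big\|\cN_n-\tfrac12\,n\log n\big\|_p\le Cn .
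\]
Moreover, for every interval $I\subset[0,2\pi)$ and all $0\le s<t\le1$,
\[
\Big\|\cN_n\big(\{\arg z\in I,\ n^{-t}\le\log|z|\le n^{-s}\}\big)-\frac{|I|\,(t-s)}{4\pi}\,n\log n\Big\|_p\le Cn .
\]
\end{thm}

We next identify the term of order $n$. It is governed by the leading coefficients, so we number them from the top. Let $(\alpha_j)_{j\ge0}$ and $(\beta_j)_{j\ge0}$ be independent copies of $\xi$, and take $a_j=\alpha_{n-j}$ and $b_j=\beta_{m-j}$. This does not change the law of $H_n$. For $|x|<1$ set
\[
F(x):=\sum_{j\ge0}\alpha_jx^j,\qquad G(x):=x^k\sum_{j\ge0}\beta_jx^j .
\]
For $\tau>0$, the angular variation of the lemniscate $\{|F|=|G|\}$ in the disc of radius $e^{-\tau}$ is
\[
\mathcal V(\tau):=\int_0^{2\pi}\nu_\tau(\theta)\,d\theta,\qquad
\nu_\tau(\theta):=\#\{\rho\in(0,e^{-\tau}):|F(\rho e^{i\theta})|=|G(\rho e^{i\theta})|\}.
\]
Finally, with $\mu(s):=\frac12(1+\coth s-s^{-1})$ and $V(s):=\frac14(s^{-2}-\sinh^{-2}s)$, define the absolute constant
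\[
\mathfrak c:=\int_\R\Big(\sqrt{V(s)\,(V(s)+\mu(s)^2)}-\frac{\mathbf 1_{s>1}}{2s}\Big)\,ds .
\]

\begin{thm}\label{thm.limit}
The limit $Y:=\lim_{\tau\to0}\big(\pi^{-1}\mathcal V(\tau)+\frac12\log\tau\big)$ exists in every $L^p$, $1\le p<\infty$. With the above numbering of the coefficients,
\[
\frac{\cN_n-\frac12n\log n}{n}\xrightarrow[n\to\infty]{}\mathfrak c+Y\qquad\text{in every }L^p .
\]
In particular, $\E\cN_n=\frac12n\log n+(\mathfrak c+\E Y)n+o(n)$ and $\operatorname{Var}(\cN_n)/n^2\to\operatorname{Var}(Y)$.
\end{thm}

\begin{rmk}
The concentration and the limit law appear to be new even for Gaussian coefficients. We do not prove that $\operatorname{Var}(Y)>0$, and we do not treat the case where $n-m$ grows with $n$.
\end{rmk}

Problem 1.7 of \cite{LT} asks how many zeros a harmonic polynomial with coefficients $\pm1$ can have. A superlinear lower bound is proved there for complex unimodular coefficients only. Theorem \ref{thm.main} with $k=1$ and Markov's inequality give one for signs.

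\begin{cor}
For every $p\ge1$ and $t>0$, all but a proportion $C_pt^{-p}$ of the harmonic polynomials of degrees $(n,n-1)$ with coefficients $\pm1$ have a number of zeros within $tn$ of $\frac12n\log n$. In particular, some have at least $\frac12n\log n-O(n)$ zeros.
\end{cor}

The article is organized as follows. Section \ref{sec.anti} proves anti-concentration estimates for one equation along the complex curve defined by the other. The use of lacunary subsequences there goes back at least to \cite{TV}. Section \ref{sec.apriori} turns these estimates into moment bounds for local zero counts. Section \ref{sec.gauss} compares the local counts with Gaussian ones. For this we use a technique of Angst and Poly \cite{AP}, namely a high-dimensional Gaussian approximation on a polynomially fine net, combined with the $C^1$ stability of non-degenerate zeros. They rely on the Berry--Esseen bound of \cite{CCK}, while Yurinskii's coupling is more convenient here. The theorems are proved in Section \ref{sec.conv}, where we make rigorous a heuristic from the introduction of \cite{LT} on the role of the factors $e^{\pm in\theta}$. Three technical lemmas are proved in Appendix \ref{app}.

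\section{Anti-concentration along a random algebraic curve}\label{sec.anti}

From now on $p\ge1$ is fixed, $n$ is large and $L:=\log^3n$. The constants $c,C>0$ and those implied by $\lesssim$ depend only on $p$, $k$ and the law of $\xi$, and may change from line to line. By Milnor's theorem \cite{Mi}, a subset of $\R^2$ defined by polynomial equations of degree at most $d$ has at most $2d^2$ connected components. Hence $\cN_n\le2n^2$, and an event of probability $O(n^{-2p})$ contributes $O(1)$ to the $L^p$ norm of any zero count. We call such events \emph{negligible}.

\subsection{Complexification and exchange of coefficients}

Set $b_j=0$ for $j>m$, $u:=A_n+B_m$ and $v:=A_n-B_m$. Then $\operatorname{Re}H_n=\operatorname{Re}u$ and $\operatorname{Im}H_n=\operatorname{Im}v$. Writing $\bar u,\bar v$ for the polynomials with conjugated coefficients, define
\[
g(z,w):=u(z)+\bar u(w),\qquad
f(z,w):=\begin{cases}\dfrac{v(z)-v(w)}{z-w}&\text{if $\xi$ is a.s.\ real},\\[2mm] v(z)-\bar v(w)&\text{otherwise.}\end{cases}
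\]
If $g=f=0$ at $(z,\bar z)$ then $H_n(z)=0$, and the converse holds for $z\notin\R$. The real axis will be treated separately, and we put $\cN_n^\circ(S):=\cN_n(S\setminus\R)$.

Outside a negligible event $u$ is not constant. Then $\nabla g$ has finitely many zeros, so $\cC:=\{g=0\}\subset\C^2$ is a reduced curve of degree at most $n$. Its area measure $dA$ is the sum of the pull-backs of Lebesgue measure by $z$ and by $w$. In particular, $\cC$ has area $O(n)$ in any fixed ball.

Exchanging $a_j$ and $b_j$ for some $j\le m$ preserves the law of $H_n$. We may therefore assume that $(a_j,b_j)_{j\le m}$ is obtained from a sequence $(a_j',b_j')$ with the same law by exchanging the $j$-th pair when $\epsilon_j=-1$, where the $\epsilon_j$ are independent uniform signs. Let $\cF$ be generated by the $a_j',b_j'$ and by $a_{m+1},\dots,a_n$, and let $d_j:=a_j'-b_j'$. The curve $\cC$ is $\cF$-measurable, whereas
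\[
f=\sum_{j\le m}\epsilon_j\varphi_j+(\text{an $\cF$-measurable polynomial}).
\]
Here $\varphi_j:=d_jz^j-\bar d_jw^j$, divided by $z-w$ if $\xi$ is real.

\subsection{Small ball estimates}

For $x=(z,w)\ne0$, let $y$ be whichever of $w/z$ and $z/w$ has modulus at most one, and set
\[
r:=\max(|z|,|w|),\qquad \kappa:=\max(|1-y|,1/n),\qquad W:=\max(1,r^n),
\]
\[
D(x):=\log\frac{W}{|f(x)|},\qquad D_g(x):=\log\frac{W}{|g(x)|} .
\]
The following lemma is proved in Section \ref{app.triple}.

\begin{lma}\label{lem.triple}
There is a Borel set $\mathcal G\subset\C^3$ with $\Pb((d_0,d_1,d_2)\in\mathcal G)>0$ and the following property. If $(d_i,d_{i+1},d_{i+2})\in\mathcal G$ and $|\log r|\le4$, then some $j\in\{i,i+1,i+2\}$ satisfies
\[
c\,\kappa\,r^i\le|\varphi_j(x)|\le C\kappa^{-1}r^i .
\]
The same holds for $d_jz^j+\bar d_jw^j$, with the lower bound $c|1-y|r^i$.
\end{lma}

For $L/(16n)\le\delta\le1$ and $1\le\ell\le2\log n$, let
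\[
\cR(\delta,\ell):=\{x:\ \delta/4\le|\log r|\le4\delta,\ \kappa\ge e^{-\ell}\}.
\]

\begin{lma}\label{lem.small}
For such $\delta,\ell$ and all integers $1\le\lambda\le cn\delta/\ell$, there are $\cF$-measurable variables $\pi_\lambda\in[0,1]$ with $\E\pi_\lambda\le2e^{-c\lambda}$, such that for all $x\in\cR(\delta,\ell)$
\[
\Pb\big(D(x)>C\lambda\ell\,\big|\,\cF\big)\le\pi_\lambda .
\]
If moreover $x$ is deterministic and $|1-y|\ge e^{-\ell}$, then $\Pb(D_g(x)>C\lambda\ell)\le2e^{-c\lambda}$.
\end{lma}

\begin{proof}
Let $q:=\lceil C_1\ell/\delta\rceil$ with $C_1$ large. Take $\lambda$ triples of consecutive indices, spaced $q$ apart. They start from $m$ downwards if $r>1$, and from $0$ upwards if $r<1$. The number $\Gamma$ of triples for which $(d_i,d_{i+1},d_{i+2})\in\mathcal G$ is binomial, so $\E2^{-\Gamma}\le e^{-c\lambda}$. In each such triple, select an index by Lemma \ref{lem.triple}.

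The selected values $|\varphi_j(x)|$ decrease from one to the next by a factor at least $c\kappa^2e^{q\delta/4}\ge3$. They all exceed $2We^{-C\lambda\ell}$. The $2^\Gamma$ signed sums of the selected terms are thus more than $2We^{-C\lambda\ell}$ apart. Given $\cF$ and the other signs, at most one of them yields $D(x)>C\lambda\ell$. We take for $\pi_\lambda$ the larger of the two values of $2^{-\Gamma}$, for $r>1$ and for $r<1$.

For the last assertion, let $g'$ be obtained from $g$ by resampling $a_0,\dots,a_m$. Then $\Pb(|g(x)|\le\eta)^2\le\Pb(|g(x)-g'(x)|\le2\eta)$. The difference $g-g'$ has the law of $\sum_{j\le m}\epsilon_j(d_jz^j+\bar d_jw^j)$, to which the same argument applies.
\end{proof}

\subsection{Logarithmic integrability on the curve}

For discrete coefficients $D(x)$ can be infinite with positive probability. We therefore truncate it at the level $T:=C_2\log^2n$, with $C_2$ large. Since $T=o(L)$, Lemma \ref{lem.small} covers all levels up to $T$. Its last assertion shows that $\{D_g(x)>T\}$ is negligible and that $\|\min(D_g^+(x),T)\|_{2p}\lesssim\ell$.

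\begin{lma}\label{lem.moment}
If $\mathfrak m$ is a finite $\cF$-measurable random measure carried by $\cR(\delta,\ell)$, then
\[
\Big\|\int\min(D^+,T)\,d\mathfrak m\Big\|_p\lesssim\ell\,\|\mathfrak m(\C^2)\|_{2p}.
\]
\end{lma}

\begin{proof}
By Lemma \ref{lem.small}, $\E[\min(D^+(x),T)^p|\cF]\lesssim\ell^pZ$ uniformly in $x$, where $Z:=1+\sum_\lambda\lambda^p\pi_\lambda$ has bounded second moment. By Jensen's inequality, the $p$-th moment of the integral is $\lesssim\ell^p\,\E[\mathfrak m(\C^2)^pZ]$. We conclude by Cauchy--Schwarz.
\end{proof}

The next proposition shows that the truncation costs nothing in the region
\[
\cR:=\{L/(4n)\le|\log r|\le2\}.
\]

\begin{prop}\label{prop.deep}
Outside a negligible event, $f$ does not vanish identically on any irreducible component of $\cC$ that meets $\cR$, and
\[
\int_{\cC\cap\cR}D\,\mathbf 1_{D>T}\,dA\lesssim n^{-8}.
\]
\end{prop}

\begin{proof}
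The $1/n$-neighborhood $\Omega_0$ of $\cR$ is covered by $O(\log n)$ sets $\cR(\delta,\log n)$, and $\area(\cC\cap\Omega_0)\lesssim n$. We apply Lemma \ref{lem.small} with $\lambda$ a large multiple of $\log n$, then Fubini's theorem and Markov's inequality. If $C_2$ is large enough, then outside a negligible event
\begin{equation}\label{eq.smallarea}
\area(\cC\cap\Omega_0\cap\{D>T\})\le n^{-10}.
\end{equation}

The rest is a deterministic iteration of De Giorgi type. A complex curve is a stationary varifold, so the Michael--Simon inequality \cite{MS}, \cite[\S18]{Si} applies. It gives an absolute constant $S$ such that $(\int_\cC\phi^2dA)^{1/2}\le S\int_\cC|\nabla\phi|\,dA$ for compactly supported Lipschitz functions $\phi$, the gradient being tangential.

Let $h:=-\log|f|-T$ and $T_0:=32\pi S^2n^2$. Let $\Omega_i$ be the open neighborhood of $\cR$ of radius $(\frac12+\frac1{i+2})/n$, and set
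\[
s_i:=\area(\cC\cap\Omega_i\cap\{h>iT_0\}),\qquad \phi_i:=\min\big(1,(h-iT_0)^+/T_0\big).
\]
Since $W\ge1$, \eqref{eq.smallarea} gives $s_0\le n^{-10}$. By B\'ezout's theorem, $f$ takes each value at most $n^2$ times on the components where it is not constant. Changing variables, $\int_\cC|\nabla\phi_i|^2dA\le2\pi n^2/T_0$.

Multiply $\phi_i$ by a cutoff equal to $1$ on $\Omega_{i+1}$, supported in $\Omega_i$, with Lipschitz constant $2(i+3)^2n$. The Sobolev inequality yields
\[
s_{i+1}^{1/2}\le\tfrac14s_i^{1/2}+2S(i+3)^2n\,s_i .
\]
By induction, $s_i\le4^{-i}n^{-10}$. Hence $\{f=0\}\cap\cC$ has zero area in a neighborhood of $\cR$, which proves the first claim. Moreover $\int_{\cC\cap\cR}h^+dA\le T_0\sum_is_i\lesssim n^{-8}$. The second claim follows from \eqref{eq.smallarea}, since $D\le2n+T+h^+$ on $\cR$.
\end{proof}

\section{A priori estimates depending on the region}\label{sec.apriori}

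We now bound the moments of the number of zeros, first in small cells and then near infinity. We normalize $dd^c$ so that $dd^c\log|z|=\delta_0$, and use two standard facts, see \cite{De}.

\smallskip\noindent
(PL) If $h$ is holomorphic and vanishes identically on no component of an analytic curve $X$, and if $\chi$ is a test function, then $\int_X\log|h|\,dd^c\chi$ is the sum of $\chi$ over the zeros of $h$ on $X$, with multiplicities. Also $\int_Xdd^c\chi=0$.

\smallskip\noindent
(J) Let $h$ be holomorphic with $|h|\le M$ on a fixed domain of $\C$ or $\C^2$, and let $s^0$ belong to a fixed compact subset. On any fixed compact subset, the integral of $\log(M/|h|)$ and the number (or area) of the zeros of $h$ are $\lesssim\log(M/|h(s^0)|)$.

\subsection{Estimates in a cell}

For $1/n\le\delta\le1$, the \emph{outer} and \emph{inner rings} of scale $\delta$ are
\[
\{\delta/2<\log|z|\le\delta\}\qquad\text{and}\qquad\{-\delta\le\log|z|<-\delta/2\}.
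\]
For $1/n\le\delta<2/n$, the \emph{central ring} is $\{|\log|z||\le\delta\}$. We cut outer and central rings into $n$ congruent sectors, and inner rings into $\lceil1/\delta\rceil$ congruent sectors. These sectors are the \emph{cells}. A cell $Q$ has opening $2\pi\omega$ with $\omega\le\delta$, and its closure is parametrized by
\begin{equation}\label{eq.param}
z(s)=e^{\tau+i\theta},\qquad \tau=\tau_Q+\delta s_1,\qquad \theta=\theta_Q+\omega s_2,\qquad s\in\Pi .
\end{equation}
Here $\Pi=[-\frac14,\frac14]\times[-\pi,\pi]$, except for the central ring, where $\Pi=[-1,1]\times[-\pi,\pi]$. Set $\kappa_Q:=\max(|\sin\theta_Q|,1/n)$. Let $\Lambda_Q:=\log(4/(\delta\kappa_Q))$ for outer cells, and $\Lambda_Q:=\log n$ for the others.

\begin{prop}\label{prop.cell}
Every cell satisfies $\|\cN_n^\circ(Q)\|_p\lesssim\Lambda_Q^6$. Moreover $\|\cN_n^\circ(\{|z|\le e^{-1/2}\})\|_p\lesssim\log^6n$.
\end{prop}

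\begin{proof}
Let $Q$ be a cell or the disc.

\step{1}{a Jensen inequality on the curve}
Suppose that we are given the following objects.
\begin{itemize}
\item A holomorphic chart $\Psi:\Omega\to\C^2$, at most two-to-one, whose differential has an inverse of norm $O(n)$.
\item A test function $\chi\ge0$ on $\Omega$, plurisubharmonic outside a compact set $E$, such that every $(z,\bar z)$ with $z\in Q$ has a preimage where $\chi\ge1$.
\item Parameters $\delta',\ell$ with $\Psi(E)\subset\cR\cap\cR(\delta',\ell)$, and a point $s^0$ such that $x^0:=\Psi(s^0)$ lies in $\cR(\delta',\ell)$ and satisfies $|1-y|\ge e^{-\ell}$.
\item A zero-free holomorphic function $\sigma$ on $\Omega$ with $|\sigma|\le W\circ\Psi$, and a random bound $M\ge2$ for the moduli of $\tilde f:=(f\circ\Psi)/\sigma$ and $\tilde g:=(g\circ\Psi)/\sigma$.
\end{itemize}
The data $(\Omega,\chi,E,s^0)$ will come from a fixed finite list. We claim that
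\begin{equation}\label{eq.general}
\|\cN_n^\circ(Q)\|_p\lesssim\big(\ell+\|\log M\|_{2p}\big)^2 .
\end{equation}

Let $X:=\{\tilde g=0\}$ and work on the event of Proposition \ref{prop.deep}. A component of $X$ on which $\tilde f\equiv0$ avoids $E$. On it, $\chi$ is subharmonic with compact support, hence zero, so we may discard it. Now apply (PL). As $\log(M/|\tilde f|)\ge0$, and $dd^c\chi\ge0$ outside $E$,
\[
\cN_n^\circ(Q)\le\int_X\log\frac M{|\tilde f|}\,(-dd^c\chi)\lesssim\int_{X\cap E}\big(\log M+D^+\circ\Psi\big)\,dA ,
\]
where $dA$ is the area in the chart. The chart multiplies areas by $O(n^2)$, so the part where $D>T$ is $O(1)$ by Proposition \ref{prop.deep}.

By (J), $\area(X\cap E)\lesssim\log M+D_g^+(x^0)$. On the $\cF$-measurable event $\{D_g(x^0)\le T\}$, whose complement is negligible, this area thus has $L^{2p}$ norm $\lesssim\ell+\|\log M\|_{2p}$. Lemma \ref{lem.moment} and H\"older's inequality give \eqref{eq.general}.

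\step{2}{cells with $\delta\ge L/n$, and the disc}
For a cell, let $\Omega$ be the $\frac18$-neighborhood of $\Pi$ in $\C^2$, and let $\Psi(s):=(e^{\tau+i\theta},e^{\tau-i\theta})$ with $\tau,\theta$ as in \eqref{eq.param}. Take $\chi=1$ on $\Pi$, $E=\operatorname{supp}\chi$, $s^0=(0,i/16)$ and $\delta'=\delta$. On $\Omega$ we have $\log r=\operatorname{Re}\tau+|\operatorname{Im}\theta|$, so that $\delta/4\le|\log r|\le2\delta$. Also $y=e^{\pm2i\theta}$.

For an outer cell, $\kappa\gtrsim\kappa_Q$ on $\Omega$ and $|1-y|\gtrsim\kappa_Q$ at $s^0$. We take $\ell=C+\log(1/\kappa_Q)$ and $\sigma=z^n$. Since $(r/|z|)^n\le e^{1/4}$, we may take
\[
M=Ce^\ell\Big(1+\sum_j(|a_j|+|b_j|)e^{-(n-j)\delta/4}\Big).
\]
When $\xi$ is real, this uses $|z^j-w^j|/|z-w|\le2r^{j-1}/\kappa$. Thus $\E M\lesssim e^\ell/\delta$, and $\|\log M\|_{2p}\lesssim\Lambda_Q$ by Markov's inequality.

For an inner cell, we take $\ell=\log n$, $\sigma=1$ and $M=Cn(1+\sum_j(|a_j|+|b_j|))$. The same $\ell,\sigma,M$ serve for the disc. There we use the identity chart on $\{r<1\}$, a function $\chi$ equal to $1$ for $r\le e^{-1/2}$ and to $0$ for $r\ge e^{-1/3}$, the set $E=\{e^{-1/2}\le r\le e^{-1/3}\}$, $\delta'=1$ and $s^0=(e^{-1/2},0)$. In all these cases \eqref{eq.general} gives the result.

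\step{3}{cells with $\delta<L/n$}
Here no small ball estimate is available near the cell, so $\chi$ has to be plurisubharmonic there. Let $\delta':=10L/n$, let $\Omega$ be the bidisc of radius $20$, and let
\[
\Psi(s):=(e^{i\theta_Q+\delta's_1},e^{-i\theta_Q+\delta's_2}).
\]
The cell corresponds to points with $|s_1|,|s_2|\le\frac12$. Define
\[
\chi(s):=\Theta(\operatorname{Re}s_1)\,\Theta(\operatorname{Re}s_2)\,\vartheta\big(-\log|3-s_1|-\log|3-s_2|\big).
\]
The smooth function $\Theta\ge0$ equals $1$ on $(-\infty,1]$ and $0$ on $[2,\infty)$. The function $\vartheta$ is smooth, convex and non-decreasing, vanishes on $(-\infty,-\log14]$, and has $\vartheta(-\log13)\ge1$.

On the support of $\chi$ we have $1\le|3-s_i|\le14$, so this support is compact in $\Omega$. The function $\chi$ is at least $1$ on the cell, and it is plurisubharmonic outside
\[
E:=\operatorname{supp}\chi\cap\{\max(\operatorname{Re}s_1,\operatorname{Re}s_2)\ge1\}.
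\]
On $E$ we have $\delta'\le\log r\le2\delta'$. We take $s^0=(1,0)$, $\ell=\log n$, $\sigma=1$ and $M=e^{CL}(1+\sum_j(|a_j|+|b_j|))$. Then \eqref{eq.general} gives the bound $L^2=\log^6n$, and $\Lambda_Q\gtrsim\log n$ for these cells.
\end{proof}

\subsection{Estimates near infinity and on the real axis}

The leading coefficients may vanish or be extremely small, so we do not work near infinity directly. We show instead that a fixed bidisc already contains all but $O(n)$ of the solutions allowed by B\'ezout's theorem.

\begin{prop}\label{prop.infinity}
We have $\|\cN_n^\circ(\{|z|>e\})\|_p\lesssim n$.
\end{prop}

\begin{proof}
Write $u=\sum u_jz^j$ and $U(x):=\sum_ju_{n-j}x^j$. Let $J$ be the first $j$ with $|u_{n-j}|\ge c$. For small $c$ it has a geometric tail, and we may assume $J<n$. Set
\[
M:=1+\sum_j(|a_{n-j}|+|b_{n-j}|)e^{-j/8},\qquad K:=1+J+\log M .
\]
All moments of $K$ are bounded. Fix a smooth function $0\le\chi\le1$, equal to $1$ for $r\le e^{1/2}$ and to $0$ for $r\ge e$, and let $E:=\{e^{1/2}\le r\le e\}$. We work on the event of Proposition \ref{prop.deep}.

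\step{1}{intersections with lines}
Let $\Delta(\phi)$ be $n$ minus the number of roots of $g(e^{i\phi}w,w)$ in $|w|\le e^{1/2}$. It is the number of zeros in $|x|<e^{-1/2}$ of the reversed polynomial. The latter is bounded by $2M$ for $|x|\le e^{-1/8}$, and its $J$-th coefficient is $\gamma_\phi:=u_{n-J}e^{i(n-J)\phi}+\bar u_{n-J}$. By Cauchy's estimate and (J), $\Delta(\phi)\lesssim K+\log^+(1/|\gamma_\phi|)$. Therefore
\begin{equation}\label{eq.Delta}
\int_0^{2\pi}\Delta(\phi)\,d\phi\lesssim K .
\end{equation}

\step{2}{counting by complement}
Write $\cC=\cC'\cup\cC''$, where $\cC''$ is the union of the components on which $f\equiv0$. These components are connected, unbounded and avoid $E$, so they avoid $\{r\le e\}$. Hence $\deg\cC'\ge n-\Delta(\phi)$ for almost every $\phi$, and $\deg\cC''\lesssim K$.

Every $z$ with $(z,\bar z)\in\cC''$ is a zero of $H_n$. By Milnor's theorem, at most $2(\deg\cC'')^2\lesssim nK$ of these are isolated.

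On $\cC'$, the polynomial $f$ has at most $n^2$ zeros with multiplicity. By (PL), the number of those with $r>e$ is at most $n^2-\int_\cC\log|f|\,dd^c\chi$. On $E$ we have
\[
\log|f|=n\log r-D,\qquad \log r=\frac1{2\pi}\int_0^{2\pi}\log|z-e^{i\phi}w|\,d\phi .
\]
Applying (PL) to $z-e^{i\phi}w$ and using \eqref{eq.Delta}, we get $\int_\cC\log r\,dd^c\chi\ge n-CK$. Altogether,
\begin{equation}\label{eq.complement}
\cN_n^\circ(\{|z|>e\})\lesssim nK+\int_{\cC\cap E}|D|\,dA .
\end{equation}

\step{3}{the area near the diagonal}
We claim that for all $t>0$
\begin{equation}\label{eq.diag}
\area(\cC\cap E\cap\{|1-y|\le t\})\lesssim nt+K .
\end{equation}
We may assume $t\le1/100$. On this set we then have $e^{1/3}\le|z|\le e$ and $|w-z|\le2t|z|$. Fix such a $z$ and put $t':=t+n^{-1}\log(2M/|U(1/z)|)$.

Suppose that $t'\le1/20$ and let $w_0:=(1-t')z$. Then $|\bar u(w_0)|\le M|z|^ne^{-nt'}\le|u(z)|/2$, so $|g(z,w_0)|\ge|z|^n|U(1/z)|/2$. On the disc $|w-w_0|\le6t'|z|$ we have $|g(z,w)|\le2M|z|^ne^{5nt'}$. By Jensen's formula, $g(z,\cdot)$ has $O(nt')$ roots with $|w-z|\le2t|z|$. This last bound is trivial if $t'>1/20$.

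By Cauchy's estimate and (J), the integral of $\log(2M/|U(1/z)|)$ over $e^{1/3}\le|z|\le e$ is $O(K)$. This bounds the pull-back of Lebesgue measure by $z$. The pull-back by $w$ is bounded symmetrically, and \eqref{eq.diag} follows.

\step{4}{conclusion}
On $E$ we have $-D\le\log(CM/\kappa)$. Split $E$ according to the least integer $\ell\ge1$ with $\kappa\ge e^{-\ell}$. The $\ell$-th piece lies in $\cR\cap\cR(1,\ell)$, and by \eqref{eq.diag} it carries an area $\lesssim ne^{-\ell}+K$ of $\cC$. By Lemma \ref{lem.moment} and Proposition \ref{prop.deep}, the integral in \eqref{eq.complement} has, on our event, $L^p$ norm
\[
\lesssim1+\sum_{\ell\le1+\log n}\ell\,(ne^{-\ell}+1)\lesssim n .\qedhere
\]
\end{proof}

\begin{lma}\label{lem.real}
We have $\cN_n(\R)\le n$ and $\|\cN_n(\R)\|_p=o(n)$.
\end{lma}

\begin{proof}
On $\R$, $H_n$ is the polynomial with coefficients $a_j+\bar b_j$, which gives the first bound. Its first and last non-zero coefficients are bounded away from zero in probability, and the sum of the moduli of its coefficients is $O(n)$ in probability. By the Erd\H{o}s--Tur\'an theorem \cite{ET}, it has $O(\sqrt{n\log n})$ distinct real roots in probability. Bounded convergence gives the result.
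\end{proof}

\section{Comparison with the Gaussian model near the unit circle}\label{sec.gauss}

A star will refer to the reference model, in which $m=n$ and the coefficients are standard complex Gaussians. All the previous estimates apply to it, and it has a.s.\ no zero on $\R$. We use the following form of Yurinskii's coupling.

\begin{thm}[{\cite[Chapter 10, Theorem 10]{Po}}]\label{thm.yur}
Let $Y_j$ be finitely many independent centered random vectors in $\R^d$, let $\eta>0$ and let $b:=d\eta^{-3}\sum_j\E|Y_j|^3$. Then $\sum_jY_j$ can be coupled with a centered Gaussian vector $Z$ of the same covariance so that
\[
\Pb\Big(\Big|\sum_jY_j-Z\Big|>3\eta\Big)\le C_0\,b\,\big(1+|\log b|/d\big),
\]
where $C_0$ is an absolute constant.
\end{thm}

\subsection{Coupling two cells}

Two cells $Q,Q'$ in the same ring of scale $\delta$ form a \emph{regular pair} if $2\theta_Q$, $2\theta_{Q'}$ and $\theta_Q\pm\theta_{Q'}$ are all at distance at least $\delta^{1/2}$ from $2\pi\mathbb Z$. The proportion of pairs that are not regular is $O(\delta^{1/2})$.

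\begin{prop}\label{prop.coupling}
For a regular pair, $(\cN_n^\circ(Q),\cN_n^\circ(Q'))$ is within total variation distance $C\delta^c$ of a pair of independent variables distributed as $\cN_n^*(Q)$ and $\cN_n^*(Q')$.
\end{prop}

\begin{proof}
We may assume that $\delta$ is small, so that $Q$ and $Q'$ do not meet $\R$.

\step{1}{rescaling}
In the coordinates \eqref{eq.param}, let $e_j(s):=\sqrt\delta\,e^{-n\tau}z(s)^j$ for an outer cell, and $e_j(s):=\sqrt\delta\,z(s)^j$ otherwise. The field
\[
X(s):=\sum_j\big(a_je_j(s)+\overline{b_je_j(s)}\big),\qquad s\in\Pi,
\]
has the same zeros as $H_n(z(s))$. Define $X'$ in the same way for $Q'$. Let $X^*$ and $X'^*$ be the corresponding fields for two independent copies of the reference model.

The norm $\|e_j\|_{C^4}$ is $\lesssim\sqrt\delta\,e^{-c\delta(n-j)}$ for outer cells, and $\lesssim\sqrt\delta\,e^{-c\delta j}$ otherwise. Hence $\sum_j\|e_j\|_{C^4}^2\lesssim1$ and $\sum_j\|e_j\|_\infty^3\lesssim\delta^{1/2}$. By the Sobolev embedding, the $C^2$ norms of the four fields have bounded second moments.

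The real covariances of $(X,X')$ and of $(X^*,X'^*)$ differ by $O(\delta^{1/2})$, uniformly on $\Pi\times\Pi$. Indeed, the missing coefficients $b_{m+1},\dots,b_n$ contribute $O(\delta)$. All the other discrepancies, namely the pseudo-covariances and the covariances between $X$ and $X'$, are geometric sums with terms $O(\delta)$. By regularity, the argument of their ratio is at distance $\gtrsim\delta^{1/2}$ from $2\pi\mathbb Z$.

\step{2}{Gaussian approximation on a net}
Take a net of mesh $h$ in $\Pi$. The values of $(X,X')$ on it form a vector of dimension $d\lesssim h^{-2}$. Truncate the coefficients at $\delta^{-1/4}$ and recenter them. This changes each coordinate by $O(\delta^{\varepsilon/8})$ in $L^2$, and the sum of the third moments of the summands becomes $O(d^{3/2}\delta^{1/4})$.

Apply Theorem \ref{thm.yur} to the truncated vector. The covariance matrix of the resulting Gaussian vector is entrywise within $O(\delta^c)$ of that of $(X^*,X'^*)$ on the net. Since $\|\Sigma_1^{1/2}-\Sigma_2^{1/2}\|\le\|\Sigma_1-\Sigma_2\|^{1/2}$ in operator norm, these two Gaussian vectors can be coupled with mean square error $O(d^2\delta^c)$.

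Gluing the couplings, $(X,X')$ and $(X^*,X'^*)$ differ by at most $h$ on the net, except with probability $O(h^{-C}\delta^c)$. We choose $h$ to be a small fixed power of $\delta$, so that this probability is $O(h)$.

Let $K:=h^{-1/100}$ and $\eta:=h^{1/3}$. With probability $1-O(K^{-2})$, the four $C^2$ norms are also at most $K$. Then $\|X-X^*\|_\infty\lesssim Kh$, and interpolation gives $\|X-X^*\|_{C^1}\lesssim Kh^{1/2}$. So this norm is less than $\eta$, and likewise for $X'$.

\step{3}{non-degeneracy of the Gaussian field}
We have $(e_j,\partial_1e_j,\partial_2e_j)=e_j\,(1,t_j,i\omega j)$, where $t_j=\delta(j-n)$ for outer cells and $t_j=\delta j$ otherwise. So $(X^*,\partial_1X^*,\partial_2X^*)$ is a circular Gaussian vector of $\C^3$, whose covariance is the Hermitian form
\[
2\sum_j|e_j|^2\big(|\zeta_0+t_j\zeta_1|^2+(\omega j)^2|\zeta_2|^2\big).
\]
Keep the indices $n-\frac1{2\delta}\le j\le n$ for outer cells, and $\frac1{4\delta}\le j\le\frac1{2\delta}$ otherwise. For these, $|e_j|^2\gtrsim\delta$, $\omega j\gtrsim1$, and the $t_j$ are evenly spread over a fixed interval. The form is thus $\gtrsim|\zeta|^2$, and the vector has a uniformly bounded density.

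Let $\varsigma$ be the least singular value of the real $2\times2$ matrix $DX^*$. Suppose that $\|X^*\|_{C^2}\le K$ and that $|X^*|\le\eta$ and $\varsigma\le\eta$ at some point. Then $|X^*|\lesssim\eta$ and $\varsigma\lesssim\eta$ at a point of a net of mesh $\eta/K$. Matrices with norm $O(K)$ and $\varsigma\lesssim\eta$ fill a volume $O(K^3\eta)$. This event therefore has probability
\[
\lesssim(K/\eta)^2\cdot\eta^2\cdot K^3\eta=K^5\eta .
\]
In the same way, the event that $\|X^*\|_{C^2}\le K$ and $|X^*|\le\eta$ somewhere on $\partial\Pi$ has probability $O(K\eta)$.

\step{4}{stability of the zeros}
Outside all these events, whose total probability is $O(h^{1/50})$, the maps $X^*+t(X-X^*)$ with $0\le t\le1$ have no zero on $\partial\Pi$ and no degenerate zero in $\Pi$. By the implicit function theorem and compactness, their number of zeros does not depend on $t$. The same holds for $X'$, which proves the proposition.
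\end{proof}

\subsection{Summing over a ring}

\begin{prop}\label{prop.ring}
If $S$ is any union of cells of a single ring of scale $\delta$, then
\[
\|\cN_n^\circ(S)-\E\cN_n^*(S)\|_p\lesssim n\delta^c .
\]
\end{prop}

\begin{proof}
Let $n_\delta$ be the number of cells in the ring. For every fixed $q\ge1$,
\begin{equation}\label{eq.Lambda}
n_\delta\Big(\frac1{n_\delta}\sum_Q\Lambda_Q^{6q}\Big)^{1/q}\lesssim n\log^6(2/\delta).
\end{equation}
For outer rings, this holds because all powers of $\log|\sin\theta|$ are integrable. For the other rings, $\log n\lesssim\log(2/\delta)$ when $\delta\le n^{-1/2}$, and $n_\delta\log^6n\lesssim n$ otherwise.

Put $Z_Q:=\cN_n^\circ(Q)-\E\cN_n^*(Q)$. Proposition \ref{prop.cell} holds for every exponent and for both models. It gives $|\E Z_QZ_{Q'}|\lesssim\Lambda_Q^6\Lambda_{Q'}^6$ for all pairs. For regular pairs, Proposition \ref{prop.coupling}, the $L^4$ bounds and Cauchy--Schwarz improve this by a factor $\delta^c$.

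We sum over pairs, using Cauchy--Schwarz and \eqref{eq.Lambda} for those that are not regular. This gives $\|\sum_{Q\subset S}Z_Q\|_2\lesssim n\delta^c$. Proposition \ref{prop.cell} also gives $\|\sum_{Q\subset S}Z_Q\|_{2p}\lesssim n\log^6(2/\delta)$, and we conclude by interpolation.
\end{proof}

\section{Convergence of the number of zeros}\label{sec.conv}

\subsection{The universal leading term}

We need the following information on the reference model. It is derived in Section \ref{app.gauss} from the formula of Li and Wei.

\begin{lma}\label{lem.gauss}
In the coordinates $z=e^{\tau+i\theta}$, the zeros of the reference model have intensity $\gamma_n(\tau)\,d\tau\,d\theta/2\pi$, where $\int_{-\infty}^{1/n}\gamma_n\lesssim n$ and
\[
\gamma_n(\tau)=\frac n{2\tau}+O(n\tau+\tau^{-2})\qquad\text{for }1/n\le\tau\le1 .
\]
Moreover, for $0<\tau\le1$,
\[
\limsup_{n\to\infty}\Big|\frac1n\int_{-\infty}^\tau\gamma_n-\frac12\log(n\tau)-\mathfrak c\Big|\lesssim\tau^2 .
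\]
\end{lma}

\begin{proof}[Proof of Theorem \ref{thm.main}]
Let $0<\tau\le1$ and $n\ge2/\tau$. The disc $\{|z|\le e^\tau\}$ is the disjoint union of outer rings, one central ring, inner rings, and a disc of radius at most $e^{-1/2}$, all the scales being of the form $2^i\tau$ with $i\in\mathbb Z$. We apply Proposition \ref{prop.ring} to the rings of scale at most $\tau$. We apply Proposition \ref{prop.cell}, for both models, to the remaining inner rings and to the disc. This gives
\begin{equation}\label{eq.disc}
\big\|\cN_n^\circ(\{|z|\le e^\tau\})-\E\cN_n^*(\{|z|\le e^\tau\})\big\|_p\lesssim n\tau^c+\tau^{-1}\log^6n .
\end{equation}
The first assertion follows from \eqref{eq.disc} with $\tau=1$, Lemma \ref{lem.gauss}, Proposition \ref{prop.infinity} and Lemma \ref{lem.real}.

The region in the second assertion differs from a union of cells only within a bounded number of rings and within two cells of each other ring. A full ring contains $O(n)$ zeros in $L^p$, by Proposition \ref{prop.ring} and Lemma \ref{lem.gauss}. The boundary cells contain $O(\log^7n)$ non-real zeros in total. We conclude by summing Proposition \ref{prop.ring} over the rings and using Lemmas \ref{lem.real} and \ref{lem.gauss}.
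\end{proof}

\subsection{The zeros away from the unit circle}

We now use the numbering of Theorem \ref{thm.limit}. Write
\[
\Phi(\rho,\theta):=|F(\rho e^{i\theta})|^2-|G(\rho e^{i\theta})|^2=\sum_{j\ge0}\Phi_j(\theta)\rho^j .
\]
Each $\Phi_j$ is a trigonometric polynomial, which depends only on the $\alpha_i,\beta_i$ with $i\le j$. Let $j_1$ be the first index with $\Phi_{j_1}\not\equiv0$. The next lemma is proved in Section \ref{app.generic}.

\begin{lma}\label{lem.generic}
Fix $\tau>0$. Almost surely, $j_1<\infty$ and the following hold.
\begin{enumerate}
\item[(i)] $F$ and $G$ have no common zero in $0<|x|<1$.
\item[(ii)] There is no $\theta$ such that $\Phi(\cdot,\theta)\equiv0$.
\item[(iii)] For almost every $\theta$, we have $\Phi_{j_1}(\theta)\ne0$ and $\Phi(e^{-\tau},\theta)\ne0$, and the zeros of $\Phi(\cdot,\theta)$ in $(0,1)$ are simple.
\end{enumerate}
\end{lma}

\begin{prop}\label{prop.macro}
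For each $\tau>0$, we have $\cN_n(\{|z|>e^\tau\})/n\to\mathcal V(\tau)/\pi$ almost surely and in $L^p$.
\end{prop}

\begin{proof}
The sequence is bounded in $L^{2p}$, by Propositions \ref{prop.cell} and \ref{prop.infinity}, \eqref{eq.Lambda} and Lemma \ref{lem.real}. It is thus enough to prove convergence for a realization satisfying Lemma \ref{lem.generic}.

\step{1}{the equation in a thin sector}
Let $F_n,G_n$ be the truncations of $F,G$ at degree $n$. With $1/z=x=\rho e^{i\theta}$, the equation $H_n(z)=0$ reads
\[
F_n(x)+e^{2in\theta}\,\overline{G_n(x)}=0 .
\]
Dividing $F$ and $G$ by a common power of $x$ only replaces $n$ by $n-O(1)$ in the phase. We may thus assume that (i) also holds at $x=0$.

Fix an integer $R\ge2$. Let $N_n(\theta_0)$ be the number of isolated zeros with $0<\rho<e^{-\tau}$ and $\theta=\theta_0+t/(2n)$ for some $t\in[0,2\pi R)$. Then
\begin{equation}\label{eq.fubini}
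\frac{\cN_n(\{|z|>e^\tau\})}{n}=\frac1{\pi R}\int_0^{2\pi}N_n(\theta_0)\,d\theta_0 .
\end{equation}

Consider a sequence along which $n\to\infty$, $\theta_0\to\theta_*$ and $e^{2in\theta_0}\to e^{i\psi}$. The equation and its conjugate extend holomorphically in $(\rho,t)$ to a neighborhood of $[0,e^{-\tau}]\times[0,2\pi R]$. There they converge uniformly to
\begin{equation}\label{eq.limitsys}
F_*(\rho)+e^{i(\psi+t)}\bar G_*(\rho)=0,\qquad \bar F_*(\rho)+e^{-i(\psi+t)}G_*(\rho)=0,
\end{equation}
where $F_*(\rho):=F(\rho e^{i\theta_*})$ and $G_*(\rho):=G(\rho e^{i\theta_*})$.

\step{2}{a uniform bound}
Every solution of \eqref{eq.limitsys} satisfies $F_*\bar F_*=G_*\bar G_*$. By (ii), this confines $\rho$ to a discrete set. By (i), a real such $\rho$ determines $e^{it}$. The real solutions of \eqref{eq.limitsys} are therefore isolated in $\C^2$, and they are finitely many in our compact rectangle.

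The multiplicity of an isolated solution of a holomorphic system bounds the number of nearby solutions of any sufficiently close system. So $N_n(\theta_0)$ is bounded along the sequence. By compactness, $\sup_{n,\theta_0}N_n(\theta_0)<\infty$.

\step{3}{the count in a typical sector}
Fix $\theta_0$ as in (iii). For large $n$ we have $|F_n|^2-|G_n|^2=\rho^{j_1}(\Phi_{j_1}(\theta)+O(\rho))$, uniformly in $n$ and $\theta$. So there is $\rho_1>0$ such that, for large $n$, the sector contains no zero with $\rho\le\rho_1$, and $\Phi(\cdot,\theta_0)$ does not vanish on $(0,\rho_1]$.

On $[\rho_1,e^{-\tau}]$, each of the $\nu_\tau(\theta_0)$ zeros of $\Phi(\cdot,\theta_0)$ gives exactly one solution $t$ of \eqref{eq.limitsys} modulo $2\pi$. This solution is non-degenerate, because the zero is simple and $G_*\ne0$ there. Passing to subsequences along which $e^{2in\theta_0}$ converges, the implicit function theorem gives
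\[
(R-1)\nu_\tau(\theta_0)\le\liminf_nN_n(\theta_0)\le\limsup_nN_n(\theta_0)\le(R+1)\nu_\tau(\theta_0).
\]
We insert this in \eqref{eq.fubini}, using Step 2 and Fatou's lemma in both directions, and let $R\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.limit}]
Let $Y_\tau:=\pi^{-1}\mathcal V(\tau)+\frac12\log\tau$. By \eqref{eq.disc}, Lemmas \ref{lem.real} and \ref{lem.gauss}, and Proposition \ref{prop.macro}, for $0<\tau\le1$ we have
\[
\limsup_{n\to\infty}\Big\|\frac{\cN_n}n-\frac12\log n-\mathfrak c-Y_\tau\Big\|_p\lesssim\tau^c .
\]
Hence $\|Y_\tau-Y_{\tau'}\|_p\lesssim\tau^c+\tau'^c$, and $Y_\tau$ converges in $L^p$ to some $Y$. Letting $\tau\to0$ in the last display completes the proof.
\end{proof}

\appendix
\section{Some technical results}\label{app}

\subsection{Triples of coefficients}\label{app.triple}

We prove Lemma \ref{lem.triple}. By symmetry, assume $|w|\le|z|$. In all cases, $\mathcal G$ requires the three $|d_j|$ to lie in $[c,C]$, which has positive probability and gives the upper bounds. Put $\varrho_j:=\bar d_j/d_j$, so that $d_jz^j\mp\bar d_jw^j=d_jz^j(1\mp\varrho_jy^j)$. For any $\varrho\in\C$, since $|y|\le1$,
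\begin{equation}\label{eq.consec}
|1-y|\le|1-\varrho y^j|+|1-\varrho y^{j+1}| .
\end{equation}

Suppose first that $\varrho_j$ is a.s.\ equal to a constant $\varrho$ on $\{d_j\ne0\}$. Then \eqref{eq.consec}, applied to $\pm\varrho$, gives the lower bound $c|1-y|r^i$ for $d_jz^j\mp\bar d_jw^j$. This proves the last assertion of the lemma. For $\varphi_j$ there are two cases.
\begin{itemize}
\item If $\varrho\ne1$, then $\xi$ is not real and we also have $|1-\varrho y^j|\ge|1-\varrho|-n|1-y|$. Together with \eqref{eq.consec}, this gives $c\kappa r^i$.
\item If $\varrho=1$, then $\xi$ is real, because it is centered. Now $\varphi_j=d_jz^{j-1}S_j$ with $S_j=1+\dots+y^{j-1}$. We have $|S_j|\le2/\kappa$, and $S_{j+1}=1+yS_j$ gives $\max(|S_j|,|S_{j+1}|)\ge\frac12$.
\end{itemize}

Otherwise, the law of $\varrho_j$ has two distinct points $\varrho',\varrho''$ in its support. Let $\eta:=|\varrho'-\varrho''|/20$. We require in addition that $\varrho_i,\varrho_{i+1}$ be within $\eta$ of $\varrho'$, and that $\varrho_{i+2}$ be within $\eta$ of $\varrho''$. Suppose that the three numbers $|1-\varrho_jy^j|$ are at most $\eta$. Then \eqref{eq.consec} gives $|1-y|\le4\eta$. It follows that $|1-\varrho'y^{i+2}|\le6\eta$ and $|1-\varrho''y^{i+2}|\le2\eta$. Hence $20\eta(1-2\eta)\le8\eta$, which is false since $\eta\le1/10$. So one of the three numbers exceeds $\eta$. The same argument applies to $-\varrho_j$. \qed

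\subsection{The Gaussian intensity}\label{app.gauss}

We prove Lemma \ref{lem.gauss}. Let $\mu_n(\tau)$ and $V_n(\tau)$ be the mean and variance of the probability measure on $\{0,\dots,n\}$ with weights proportional to $e^{2j\tau}$. For $m=n$, the formula of Li and Wei \cite{LW}, in the form given in \cite[Section 3]{LT}, states that the intensity is rotation invariant, with
\[
\gamma_n=\sqrt{V_n\,(V_n+\mu_n^2)} .
\]
Differentiating the logarithm of the geometric sum twice gives
\[
V_n(\tau)=\frac1{4\sinh^2\tau}-\frac{(n+1)^2}{4\sinh^2((n+1)\tau)} .
\]

We always have $\gamma_n\le V_n+\mu_n^2\le n^2$. For $\tau<0$, comparison with the geometric law gives $\gamma_n\lesssim e^{2\tau}(1-e^{2\tau})^{-2}$. For $1/n\le\tau\le1$, the same comparison gives $n-\mu_n\lesssim1/\tau$, so that
\[
\sqrt{V_n+\mu_n^2}=n+O(1/\tau),\qquad \sqrt{V_n}=\frac1{2\tau}\Big(1+O\big(\tau^2+\tfrac1{n\tau}\big)\Big).
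\]
This proves the first two assertions.

For fixed $s$, we have $\mu_n(s/n)/n\to\mu(s)$ and $V_n(s/n)/n^2\to V(s)$. Apply dominated convergence on $|s|\le s_0$, and the above bounds elsewhere. The latter produce an error $O(1/s_0+\tau^2)$ in the last assertion, and show that the integral defining $\mathfrak c$ converges. It remains to let $s_0\to\infty$. \qed

\subsection{Genericity of the lemniscate}\label{app.generic}

We prove Lemma \ref{lem.generic}. Fix $0<|x|<1$ and $J\ge0$. We claim that the law of $\sum_{j>J}\alpha_jx^j$ gives no mass to any point or circle. Write the sum as $Z_1+Z_2$, according to the parity of $j$. By L\'evy's theorem \cite{Le}, a convergent series of independent variables whose largest atoms have masses bounded away from $1$ has no atom. So $Z_1$ and $Z_2$ have no atom. Distinct translates of a circle share at most two points, so only countably many of them are charged by $Z_1$. Almost surely $Z_2$ avoids the corresponding translations, which proves the claim.

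Conditioning on $G$, which has countably many zeros, gives (i). The claim also shows that $\Phi\ne0$ a.s.\ at any given point with $0<\rho<1$. Thus $j_1<\infty$, and by Fubini's theorem $\Phi(e^{-\tau},\theta)\ne0$ for almost every $\theta$.

For (ii), condition on $G$ and on $\alpha_0,\dots,\alpha_J$, on the event $j_1=J$. An angle with $\Phi(\cdot,\theta)\equiv0$ must be one of the finitely many zeros of $\Phi_J$, and these are now fixed. At each of them, $\Phi(\frac12,\theta)\ne0$ a.s.\ by the claim.

Finally, by (i), the lemniscate in the punctured disc is the zero set of the harmonic function $\log|G/F|$, which is not identically zero. Away from countably many critical points it is a regular curve. Sard's theorem, applied to the function $\theta$ on this curve, shows that almost every ray meets it transversally. This completes (iii). \qed

\end{document}
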